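\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\bk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
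\numberwithin{equation}{section}

\title{Shuffle bases and formal group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each formal group law $F$ over a commutative ring we attach a Hopf algebra $\Sh_F$ with a basis indexed by compositions, and we show that it is terminal among connected graded Hopf algebras with an \emph{$F$-character}. The additive law gives the universal property of the shuffle algebra due to Liu and Tang, and the multiplicative law gives that of $\QSym$ due to Aguiar, Bergeron, and Sottile. We then determine all graded Hopf maps $\Sh_F\to\Sh_G$ over every field. It follows that $\Sh_F\cong\Sh_G$ if and only if $F\cong G$ or both laws have height one. For finite heights at least two, every nontrivial map comes from a homomorphism $F\to G$ and a rescaling of the grading. We also solve the isomorphism problem over $\ZZ$.
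\end{abstract}

\maketitle

\section{Introduction}

The algebra $\QSym$ of quasisymmetric functions and the shuffle algebra $\Sh$ are two Hopf algebra structures on one coalgebra, the span of all compositions under deconcatenation. Each has a universal property. Aguiar, Bergeron, and Sottile \cite[Theorem 4.1]{abs} proved that $\QSym$ is terminal among connected graded Hopf algebras with a character, and Liu and Tang \cite[Theorem 3.10]{lt} proved that $\Sh$ is terminal among those with an infinitesimal character. Liu and Tang used the two properties to characterize the isomorphisms $\Sh\to\QSym$, or \emph{shuffle bases}, and observed that none exist in positive characteristic \cite[Theorem 4.5, Remark 4.7]{lt}. In this paper, we place both algebras in a family indexed by formal group laws and classify the members of that family.

In Section~\ref{sec:chars}, we define the \emph{$F$-characters} of a Hopf algebra, where $F$ is a formal group law over any commutative ring. For $F=s+t$ these are the infinitesimal characters, and for $F=s+t+st$ they are the characters, shifted by the counit. We construct the terminal object $\Sh_F$, and we show that no power series other than a formal group law yields a commutative Hopf algebra of this kind. In Section~\ref{sec:bases}, we describe the maps $\Sh_F\to\Sh_G$ in terms of $G$-characters of $\Sh_F$. This extends the characterization of shuffle bases to all pairs of laws.

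Our main result, in Section~\ref{sec:fields}, is the solution of the resulting equations over every field (Theorem~\ref{thm:main}). In characteristic $p$ the answer depends on the height of $F$. Height one gives $\QSym$, and infinite height gives $\Sh$. For the heights in between, $\Sh_F$ is rigid: it determines $F$ up to isomorphism, and its graded automorphism group is just $\Aut(F)\times\bk^\times$. In Section~\ref{sec:integers}, we combine this rigidity with Honda's theory to decide when $\Sh_F\cong\Sh_G$ over $\ZZ$ (Theorem~\ref{thm:integers}). We do not settle the isomorphism problem over other rings.

In characteristic zero the family contains nothing new up to isomorphism. There $\Sh_F$ is one of the twisted shuffle algebras of Foissy, Patras, and Thibon \cite{fpt}, which generalize Hoffman's exponential \cite{hoffman}, and Foissy and Patras \cite{fp} have shown that every commutative cofree Hopf algebra is a shuffle algebra. In characteristic $p$, the closest work is that of Kuhn \cite{kuhn}. Extending results of Newman and Radford \cite{nr}, he classified graded quasi-shuffle algebras, and more generally the duals of split free Hopf algebras, over perfect fields. Over such fields, the isomorphism $\Sh_F\cong\QSym$ in height one can be deduced from his classification. The algebras of intermediate height lie outside it (Remark~\ref{rmk:kuhn}). To our knowledge, the rigidity theorem and the classifications over fields and over $\ZZ$ are new.

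\section{Preliminaries}

We work over a commutative ring $\bk$.

\subsection{Compositions}

A composition $\a=(\a_1,\dots,\a_\ell)$ has size $|\a|=\sum\a_i$ and length $\ell(\a)=\ell$. We write $\a\b$ for concatenation, $1^j$ for the composition with $j$ parts equal to $1$, and $m\a$ for $(m\a_1,\dots,m\a_\ell)$ when $m$ is a positive integer. We write $\a\le\b$ if $\a=\a^{(1)}\dotsm\a^{(\ell(\b))}$ with $|\a^{(i)}|=\b_i$. In that case, for a function $u$ on compositions, we put $u(\a,\b)=\prod_i u(\a^{(i)})$, as in \cite{lt}.

\subsection{Hopf algebras and convolution}

All coalgebras and Hopf algebras are connected and graded, with each graded piece free of finite rank, and no sign rule is used. Maps between them are graded unless we say otherwise. Multiplication is denoted $\mu$.

The dual $C^*=\prod_n C_n^*$ of a coalgebra $C$ is an algebra under convolution, which we write as juxtaposition. For $\xi\in C^*$ and $c\in\bk$, let $\xi_n$ be the component of degree $n$ and let $\xi\sca{c}=\sum_n c^n\xi_n$. Commuting functionals that vanish at $1$ can be substituted into any power series, and such substitution commutes with precomposition by coalgebra maps.

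Let $T$ be the coalgebra with basis $\{x_\a\}$, where $\deg x_\a=|\a|$ and $\Delta(x_\gamma)=\sum_{\a\b=\gamma}x_\a\otimes x_\b$. The dual basis satisfies $Z_\a Z_\b=Z_{\a\b}$, so $T^*$ is the algebra of all series in noncommuting variables $Z_1,Z_2,\dots$. For $u\in T^*$ we abbreviate $u(x_\a)$ to $u(\a)$. Put
\[
Z=Z_1+Z_2+\dotsb,
\]
so that $Z^j(\a)$ is $1$ if $\ell(\a)=j$ and $0$ otherwise. The next lemma is the standard cofreeness of $T$.

\begin{lemma}\label{lem:cofree}
Let $C$ be a coalgebra and let $\xi\in C^*$ with $\xi(1)=0$. There is a unique coalgebra map $\Psi_\xi\colon C\to T$ with $Z\circ\Psi_\xi=\xi$, namely
\begin{equation}\label{eq:Psi}
\Psi_\xi(a)=\sum_\a(\xi_{\a_1}\dotsm\xi_{\a_{\ell(\a)}})(a)\,x_\a.
\end{equation}
\end{lemma}

\begin{proof}
A graded linear map $\Psi$ is a coalgebra map exactly when $Z_\a\mapsto Z_\a\circ\Psi$ is unital and multiplicative. The condition $Z\circ\Psi=\xi$ says that $Z_n\mapsto\xi_n$.
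\end{proof}

We will also use the structure theorem of Hopf, Leray, and Borel \cite[Theorem 7.11]{mm}. Over a perfect field, a commutative Hopf algebra is, as a graded algebra, a tensor product of algebras $\bk[y]$ and (in characteristic $p$ only) $\bk[y]/(y^{p^j})$ with $j\ge1$.

\subsection{Formal group laws}\label{sec:fgl}

A \emph{formal group law} is a series $F(s,t)=\sum f_{ij}s^it^j\in\bk[[s,t]]$ with $F(s,0)=s$, $F(s,t)=F(t,s)$, and $F(F(r,s),t)=F(r,F(s,t))$. Examples are $\bA=s+t$ and $\bM=s+t+st$. A \emph{homomorphism} $F\to G$ is a series $\ph\in t\bk[[t]]$ with $\ph(F(s,t))=G(\ph(s),\ph(t))$. It is an isomorphism when $\ph'(0)$ is a unit. The following facts can be found in \cite{hazewinkel}.

If $\bk$ is torsion-free, there is an isomorphism $\log_F\colon F\to\bA$ over $\bk\otimes\QQ$ of the form
\[
\log_F(t)=\sum_{n\ge1}b_n\frac{t^n}{n},\qquad b_n\in\bk,\quad b_1=1.
\]
If $\bk$ is a field of characteristic $p$, let $[n]_F(t)$ be the $F$-sum of $n$ copies of $t$. Either $[p]_F$ has order $p^h$ for some $h\ge1$, called the \emph{height} $\hgt F$, or $[p]_F=0$ and we set $\hgt F=\infty$. A nonzero homomorphism $F\to G$ forces $\hgt F=\hgt G$, and every law of infinite height is isomorphic to $\bA$.

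\section{$F$-characters of Hopf algebras}\label{sec:chars}

In this section, we prove the universal property. The argument by uniqueness of coalgebra maps follows \cite{abs,lt}, and its use to construct a product follows \cite{nr}.

\begin{defn}
An \emph{$F$-character} of a Hopf algebra $H$ is a functional $\xi\in H^*$ with $\xi(1)=0$ and $\xi\circ\mu=F(\xi\otimes\eps,\eps\otimes\xi)$, that is,
\begin{equation}\label{eq:Fchar}
\xi(ab)=\sum_{i,j}f_{ij}\,\xi^i(a)\,\xi^j(b)
\end{equation}
for all $a,b\in H$. The set of $F$-characters is denoted $\bX_F(H)$. If \eqref{eq:Fchar} is only required for $\deg a+\deg b<n$, we call $\xi$ an $F$-character \emph{below degree $n$}.
\end{defn}

Equation \eqref{eq:Fchar} is automatic when $a$ or $b$ has degree zero. An $\bA$-character is an infinitesimal character, and $\xi$ is an $\bM$-character exactly when $\eps+\xi$ is a character. If $\xi\in\bX_F(H)$, $c\in\bk$, and $\ph\colon F\to G$ is a homomorphism, then the definition gives $\xi\sca c\in\bX_F(H)$ and $\ph(\xi)\in\bX_G(H)$.

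\begin{thm}\label{thm:universal}
Let $F$ be a formal group law over $\bk$.
\begin{enumerate}[(i)]
\item There is a unique product on $T$ that makes it a Hopf algebra $\Sh_F$ with $Z\in\bX_F(\Sh_F)$. It is commutative and is given by
\begin{equation}\label{eq:product}
x_\a x_\b=\sum\Bigl(\prod_{i=1}^r f_{\ell(\a^i),\ell(\b^i)}\Bigr)x_{(|\a^1|+|\b^1|,\,\dots,\,|\a^r|+|\b^r|)},
\end{equation}
summed over all $r\ge0$ and all factorizations $\a=\a^1\dotsm\a^r$ and $\b=\b^1\dotsm\b^r$ in which, for each $i$, at most one of $\a^i,\b^i$ is empty.
\item Let $H$ be a Hopf algebra and let $\xi\in H^*$ with $\xi(1)=0$. Then $\Psi_\xi\colon H\to\Sh_F$ is a Hopf map if and only if $\xi\in\bX_F(H)$. Hence $(\Sh_F,Z)$ is terminal among Hopf algebras with an $F$-character.
\end{enumerate}
\end{thm}

\begin{proof}
The product must be a coalgebra map $T\otimes T\to T$ whose composite with $Z$ is $F(Z\otimes\eps,\eps\otimes Z)$. By Lemma~\ref{lem:cofree} there is exactly one such map $\mu$, and \eqref{eq:Psi} expands to \eqref{eq:product}.

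Let $Z',Z'',Z'''$ be the copies of $Z$ on the three factors of $T^{\otimes3}$. The coalgebra maps $\mu\circ(\mu\otimes\mathrm{id})$ and $\mu\circ(\mathrm{id}\otimes\mu)$, composed with $Z$, give $F(F(Z',Z''),Z''')$ and $F(Z',F(Z'',Z'''))$. These agree, so $\mu$ is associative by Lemma~\ref{lem:cofree}. In the same way, $F(s,t)=F(t,s)$ gives commutativity and $F(s,0)=s$ shows that $x_\varnothing$ is a unit. A connected graded bialgebra has an antipode, so (i) holds.

For (ii), the coalgebra maps $\Psi_\xi\circ\mu_H$ and $\mu\circ(\Psi_\xi\otimes\Psi_\xi)$, composed with $Z$, give $\xi\circ\mu_H$ and $F(\xi\otimes\eps,\eps\otimes\xi)$. By Lemma~\ref{lem:cofree}, the two maps are equal exactly when these functionals are.
\end{proof}

\begin{example}
For positive integers $a,b,c$, we have
\[
x_ax_{(b,c)}=x_{(a,b,c)}+x_{(b,a,c)}+x_{(b,c,a)}+f_{11}\bigl(x_{(a+b,c)}+x_{(b,a+c)}\bigr)+f_{12}\,x_{a+b+c}.
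\]
For $F=\bA$, formula \eqref{eq:product} is the shuffle product, so $\Sh_\bA=\Sh$. For $F=\bM$ it is the product of monomial quasisymmetric functions, so $\Sh_\bM=\QSym$. These two cases of Theorem~\ref{thm:universal}(ii) are the theorems of \cite{lt} and \cite{abs}.
\end{example}

The hypothesis on $F$ cannot be weakened.

\begin{prop}
Let $F\in\bk[[s,t]]$ be any series. If $T$ has a commutative Hopf algebra structure in which $\xi=Z$ satisfies \eqref{eq:Fchar}, then $F$ is a formal group law.
\end{prop}

\begin{proof}
Taking $a=b=1$ gives $f_{00}=0$. Composing the unit, commutative, and associative laws with $Z$ gives the three axioms for $F$, with $Z',Z'',Z'''$ in place of the variables. Evaluation at $x_{1^i}\otimes x_{1^j}\otimes x_{1^k}$ extracts the coefficient of $(Z')^i(Z'')^j(Z''')^k$, so the axioms hold as identities of power series.
\end{proof}

\section{$F$-shuffle bases}\label{sec:bases}

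From now on, $F$ and $G=\sum g_{ij}s^it^j$ are formal group laws.

\begin{defn}
A graded basis $\{X_\a\}$ of $\Sh_G$ is an \emph{$F$-shuffle basis} if $x_\a\mapsto X_\a$ is a Hopf isomorphism $\Sh_F\to\Sh_G$. A functional $u\in T^*$ is \emph{nonsingular} if $u(n)$ is a unit for every $n\ge1$.
\end{defn}

The shuffle bases of \cite{lt} are the case $(F,G)=(\bA,\bM)$.

\subsection{Characterizing $F$-shuffle bases}

\begin{thm}\label{thm:bases}
The Hopf maps $\Sh_F\to\Sh_G$ are exactly the maps
\[
x_\a\longmapsto\sum_{\b\ge\a}u(\a,\b)\,x_\b,\qquad u\in\bX_G(\Sh_F).
\]
The images form an $F$-shuffle basis if and only if $u$ is nonsingular.
\end{thm}

\begin{proof}
The displayed map is $\Psi_u$, so the first claim is Theorem~\ref{thm:universal}(ii). Its matrix is triangular with diagonal entries $\prod_iu(\a_i)$, which gives the second.
\end{proof}

By Yoneda's lemma, the elements $u\in\bX_G(\Sh_F)$ also list all maps $\bX_F(H)\to\bX_G(H)$ that are natural in $H$, through $\xi\mapsto u\circ\Psi_\xi$. The natural bijections are those with $u$ nonsingular.

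\subsection{Constructions}

We give three sources of characters. The first goes back to \cite{hoffman,fpt} in characteristic zero.

\begin{lemma}\label{lem:standard}
Let $\ph=\sum_{j\ge1}\ph_jt^j$ and $c\in\bk^\times$. The functional $u=\ph(Z\sca c)$, whose values are $u(\a)=\ph_{\ell(\a)}c^{|\a|}$, lies in $\bX_G(\Sh_F)$ if and only if $\ph$ is a homomorphism $F\to G$.
\end{lemma}

\begin{proof}
Since $Z\sca c$ is an $F$-character, the value of $u\circ\mu-G(u\otimes\eps,\eps\otimes u)$ at $x_\a\otimes x_\b$ is $c^{|\a|+|\b|}$ times the coefficient of $s^{\ell(\a)}t^{\ell(\b)}$ in $\ph(F(s,t))-G(\ph(s),\ph(t))$.
\end{proof}

In particular, $F\cong G$ implies $\Sh_F\cong\Sh_G$.

\begin{lemma}\label{lem:poly}
Suppose that a Hopf algebra $H$ is a polynomial algebra on homogeneous generators $y_i$. For any scalars $a_i$ there is a unique $\xi\in\bX_G(H)$ with $\xi(y_i)=a_i$ for all $i$. Moreover, every $G$-character below degree $n$ agrees in degrees less than $n$ with some $G$-character.
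\end{lemma}

\begin{proof}
Equation \eqref{eq:Fchar} expresses the value on a product of elements of positive degree through values in lower degrees. This gives uniqueness, and it shows that the last claim follows from existence.

Let $H^{(n)}$ be the Hopf subalgebra generated by the $y_i$ of degree at most $n$. Suppose we have a Hopf map $\Psi\colon H^{(n-1)}\to\Sh_G$ with $Z(\Psi(y_i))=a_i$ on its generators. Choose $\xi\in H^*$ that equals $Z\circ\Psi$ in degrees less than $n$ and has $\xi(y_i)=a_i$ when $\deg y_i=n$. Then $\Psi_\xi=\Psi$ in degrees less than $n$. Extend $\Psi$ to an algebra map on $H^{(n)}$ by setting $\Psi(y_i)=\Psi_\xi(y_i)$ when $\deg y_i=n$. The algebra maps $\Delta\circ\Psi$ and $(\Psi\otimes\Psi)\circ\Delta$ agree on generators, so the extension is a Hopf map. By induction we obtain a Hopf map $\Psi\colon H\to\Sh_G$, and $Z\circ\Psi$ is the required $G$-character.
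\end{proof}

The third construction is the classical Dynkin operator.

\begin{lemma}\label{lem:dynkin}
There is an infinitesimal character $\eta$ of $\Sh_F$ with $\eta(n)=n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $S$ be the antipode, let $N$ be the derivation that multiplies by $n$ in degree $n$, and put $\delta=\mu\circ(S\otimes N)\circ\Delta$. Since $\Sh_F$ is commutative, $S$ is an algebra map, and therefore $\delta(ab)=\delta(a)\eps(b)+\eps(a)\delta(b)$. Since $x_n$ is primitive, $\delta(x_n)=nx_n$. Take $\eta=Z\circ\delta$.
\end{proof}

\section{$F$-shuffle bases over a field}\label{sec:fields}

In this section $\bk$ is a field. Until Section~\ref{sec:classification} it has characteristic $p>0$, and $q>1$ denotes a power of $p$.

\subsection{The Frobenius map}

\begin{lemma}\label{lem:frob}
There is a series $G^{[q]}=\sum_i\gamma'_it^i$ with $[q]_G(t)=G^{[q]}(t^q)$. For every $\xi\in\bX_G(H)$ and $a\in H$,
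\[
\xi(a^q)=\sum_i\gamma'_i\,\bigl(\xi^i(a)\bigr)^q.
\]
\end{lemma}

\begin{proof}
Write the $G$-sum of $t_1,\dots,t_q$ as $\sum g_{i_1\dots i_q}t_1^{i_1}\dotsm t_q^{i_q}$. Iterating \eqref{eq:Fchar} gives
\[
\xi(a^q)=\sum g_{i_1\dots i_q}\,\xi^{i_1}(a)\dotsm\xi^{i_q}(a).
\]
Each summand is invariant under cyclic rotation of the indices, and the orbit of a nonconstant tuple has size divisible by $p$. So only constant tuples contribute. The same argument applies to $[q]_G(t)=\sum g_{i_1\dots i_q}t^{i_1+\dots+i_q}$. Thus both claims hold with $\gamma'_i=g_{i\dots i}$.
\end{proof}

Write $F^{[q]}=\sum_i\gamma_it^i$. This series is zero if $\hgt F=\infty$, and it has order $q^{h-1}$ if $\hgt F=h<\infty$. Define operators $\sigma$ and $V$ on $T^*$ by
\[
(\sigma u)(\a)=u(\a)^q,\qquad (Vu)(\a)=u(x_\a^q),
\]
where the power $x_\a^q$ is taken in $\Sh_F$. The map $\sigma$ is an injective ring endomorphism. The map $V$, the Verschiebung, is a $\bk$-algebra endomorphism, because $\Delta(x_\gamma^q)=\sum_{\a\b=\gamma}x_\a^q\otimes x_\b^q$. Both commute with the infinite sums in $T^*$. Lemma~\ref{lem:frob} says that
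\begin{equation}\label{eq:V}
Vu=G^{[q]}(\sigma u)\qquad\text{for all }u\in\bX_G(\Sh_F).
\end{equation}
Taking $G=F$ and $u=Z$, we find that $VZ_n=0$ when $q\nmid n$, and that
\[
VZ_{qn}=Y_n,\qquad\text{where }Y_n=\sum_{|\a|=n}\gamma_{\ell(\a)}Z_\a.
\]
Dually,
\begin{equation}\label{eq:power}
x_\a^q=\sum_{\b\ge\a}\Bigl(\prod_i\gamma_{\ell(\a^{(i)})}\Bigr)x_{q\b}.
\end{equation}

We now grade $T^*$ by length. For $w\ne0$, let $\ord w$ be the least length of a composition $\a$ with $w(\a)\ne0$, and call the component of $w$ of that length its \emph{initial term}. The initial term of a product is the product of the initial terms, so $T^*$ has no zero divisors.

\begin{lemma}\label{lem:blocks}
Suppose $\hgt F=h<\infty$ and put $D=q^{h-1}$. If $w$ is a nonzero element of the algebra $V(T^*)$, then $\ord w=rD$ for some $r$. For $\ell(\a)=rD$, the value $w(\a)$ depends only on the sums of the $r$ consecutive blocks of $D$ parts of $\a$. Moreover, the products $Y_\b=Y_{\b_1}\dotsm Y_{\b_{\ell(\b)}}$ with all $\b_i\ge D$ are linearly independent.
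\end{lemma}

\begin{proof}
We have $Y_n=0$ for $n<D$, so the elements of $V(T^*)$ are the sums $w=\sum b(\b)Y_\b$ over compositions with all parts at least $D$. Suppose $b\neq0$, and let $r$ be the least length of a composition with $b(\b)\ne0$. Then $w(\a)=0$ for $\ell(\a)<rD$. For $\ell(\a)=rD$ we have $w(\a)=\gamma_D^r\,b(\b)$, where $\b$ lists the block sums of $\a$. Every $\b$ of length $r$ with parts at least $D$ arises in this way, so $w\ne0$ and $\ord w=rD$.
\end{proof}

\subsection{Rigidity}

When $h\ge2$, the blocks in Lemma~\ref{lem:blocks} can be made arbitrarily long by increasing $q$. This leaves very little freedom in \eqref{eq:V}.

\begin{thm}\label{thm:rigid}
Suppose that $\hgt F\ge2$ and $\hgt G<\infty$. Every nonzero $u\in\bX_G(\Sh_F)$ equals $\ph(Z\sca c)$ for a unique nonzero homomorphism $\ph\colon F\to G$ and a unique $c\in\bk^\times$.
\end{thm}

\begin{proof}
Put $m=\ord u\ge1$ and $E=q^{\hgt G-1}$. In this proof, $u^{(r)}$ denotes the component of $u$ of length $r$. The right side of \eqref{eq:V} is nonzero, with initial term $\gamma'_E(\sigma u^{(m)})^E$ of length $mE$. If $\hgt F=\infty$, then the left side is zero, so $h=\hgt F$ is finite. Put $D=q^{h-1}$. The left side has order at least $mD$, so $D\le E$, and hence $D\mid E$. All of this holds for every $q$, and $D\to\infty$ with $q$.

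\smallskip
\emph{Step 1: the initial term.} Choose $q$ with $D>m$, so that $E\ge2$. For compositions $\a^1,\dots,\a^E$ of length $m$, equation \eqref{eq:V} gives
\[
(Vu)(\a^1\dotsm\a^E)=\gamma'_E\prod_{j=1}^Eu(\a^j)^q.
\]
The first $m+1$ parts of $\a^1\dotsm\a^E$ lie in one block. Fix $\a^3,\dots,\a^E$ in the support of $u$ and apply Lemma~\ref{lem:blocks}. We find that, for $\a$ and $\b$ of length $m$, the product $u(\a)u(\b)$ does not change when $\a_1,\dots,\a_m,\b_1$ are replaced by positive integers with the same sum.

Fixing $\b$ with $u(\b)\ne0$, we see that $u(\a)=a_{|\a|}$ for a nonzero sequence $(a_i)_{i\ge m}$. Moving one unit from a part of $\a$ to $\b_1$ gives
\[
a_{i+1}a_j=a_ia_{j+1}\qquad(i,j\ge m).
\]
In particular $a_{j+1}^2=a_ja_{j+2}$, so $a_m=0$ would force every $a_j$ to vanish. Thus $a_m\ne0$, and $a_i=a_mc^{i-m}$ with $c=a_{m+1}/a_m$. That is,
\[
u^{(m)}=a_mW^m,\qquad\text{where }W=Z_1+cZ_2+c^2Z_3+\dotsb.
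\]
At this stage we allow $c=0$.

\smallskip
\emph{Step 2: the higher terms.} We show by induction on $r>m$ that $u^{(r)}\in\bk W^r$. Choose a new $q$ with $D>r$, and put $X=\sigma W$, $w=\sigma u^{(r)}$, and $L=r+m(E-1)$. By induction, the part of $u$ of length less than $r$ is a polynomial in $W$. So \eqref{eq:V} gives
\begin{equation}\label{eq:expand}
Vu=\psi(X)+\gamma'_E\,a_m^{q(E-1)}\sum_{i=0}^{E-1}X^{mi}\,w\,X^{m(E-1-i)}+(\text{terms of length}>L)
\end{equation}
for some power series $\psi$. Note that $D\nmid L$, because $L\equiv r-m\pmod D$ and $0<r-m<D$.

The algebra $V(T^*)$ contains a power series in $X$ of order exactly $D$. If $c\ne0$, take $V(Z\sca c)=F^{[q]}(c^qX)$. If $c=0$, take $Y_D=\gamma_DX^D$. Subtract from \eqref{eq:expand} a polynomial in this series, chosen to remove from $\psi$ all monomials of degree less than $L$ and divisible by $D$. The difference lies in $V(T^*)$, and it has no component whose length is at most $L$ and divisible by $D$. By Lemma~\ref{lem:blocks}, it has no component of length at most $L$ at all. Its component of length $L$ therefore gives
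\begin{equation}\label{eq:commute}
\sum_{i=0}^{E-1}X^{mi}\,w\,X^{m(E-1-i)}\in\bk X^L.
\end{equation}

The substitution $Z_1\mapsto X$, fixing the other variables, is a length-preserving automorphism of $T^*$. So we may expand in the variables $X,Z_2,Z_3,\dots$. Write $w=\lambda X^r+w'$, where each monomial of $w'$ contains a variable other than $X$. If $w'\ne0$, choose a monomial $M$ of $w'$ that begins with the highest power of $X$. Then $X^{m(E-1)}M$ appears in \eqref{eq:commute} only in the term $i=E-1$, so it does not cancel. This is a contradiction, and so $w=\lambda X^r$. Evaluating at $x_{1^r}$ gives $\lambda=u(1^r)^q$. Since $\sigma$ is injective, $u^{(r)}=u(1^r)W^r$.

\smallskip
\emph{Step 3: conclusion.} We now know that $u$ is a power series in $W$ without constant term. If $c=0$, then $VW=VZ_1=0$ and so $Vu=0$, which we have excluded. Hence $W=c^{-1}Z\sca c$, and $u=\ph(Z\sca c)$ for some nonzero series $\ph$. By Lemma~\ref{lem:standard}, $\ph$ is a homomorphism. Finally, $u$ determines $c=a_{m+1}/a_m$, and then it determines $\ph$.
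\end{proof}

\subsection{The classification}\label{sec:classification}

We can now list all Hopf maps $\Sh_F\to\Sh_G$, using Theorem~\ref{thm:bases}. The three cases below cover every pair of laws. The use of Borel's theorem in (i) follows the treatment of $\QSym$ in \cite{br,kuhn}.

\begin{thm}\label{thm:main}
Let $F$ and $G$ be formal group laws over a field $\bk$ of characteristic $p\ge0$.
\begin{enumerate}[(i)]
\item Suppose $p=0$ or $\hgt F=1$. Then $\Sh_F$ is a polynomial algebra with as many generators of degree $n$ as there are Lyndon compositions of $n$. The generators can be chosen to include $x_n$ for each $n$ that is nonzero in $\bk$. Each assignment of scalars to the generators extends to a unique $G$-character. If $p=0$ or $\hgt G=1$, this $G$-character is nonsingular exactly when its values on these $x_n$ are nonzero.
\item Suppose $\hgt F\ge2$ and $\hgt G<\infty$. The nonzero $G$-characters of $\Sh_F$ are given by
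\[
u(\a)=\ph_{\ell(\a)}\,c^{|\a|},
\]
where $\ph=\sum\ph_jt^j$ is a nonzero homomorphism $F\to G$ and $c\in\bk^\times$. They are nonsingular exactly when $\ph$ is an isomorphism.
\item Suppose $\hgt G=\infty$, and fix an isomorphism $\ph\colon\bA\to G$. The $G$-characters of $\Sh_F$ are the $\ph(\theta)$, where $\theta$ is any functional that kills $1$ and all products of elements of positive degree. Those $\theta$ of degree $n$ form a space of dimension $e_n$, where
\[
\prod_{n\ge1}\Bigl(\frac{1-t^{pn}}{1-t^n}\Bigr)^{e_n}=\frac{(1-t)(1-t^p-t^{p^h})}{(1-2t)(1-t^p)}.
\]
Here $h=\hgt F$, and $t^{p^h}$ is omitted if $h=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), first extend scalars to the algebraic closure. If $\hgt F=1$, then \eqref{eq:power} gives $x_\a^p=\gamma_1^{\ell(\a)}x_{p\a}+(\text{shorter terms})$ with $\gamma_1\ne0$. So the $x_\a^p$ are linearly independent, and $\Sh_F$ has no nonzero nilpotents. By the structure theorem, $\Sh_F$ is polynomial over the algebraic closure, and the same holds if $p=0$.

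Now choose, over $\bk$, homogeneous elements that represent a basis of the indecomposables. They generate $\Sh_F$, and they are algebraically independent by a count of dimensions over the algebraic closure. Their number in each degree is determined by the Hilbert series, so the factorization of compositions into Lyndon compositions gives the stated count. By Lemma~\ref{lem:dynkin}, $x_n$ is indecomposable when $n\ne0$ in $\bk$, so it can be included. Lemma~\ref{lem:poly} describes the $G$-characters. If both heights are one, evaluating \eqref{eq:V} at $x_n$ with $q=p$ gives $\gamma_1u(pn)=\gamma_1'u(n)^p$, with $\gamma_1\gamma'_1\neq0$. This proves the criterion for nonsingularity.

Part (ii) is Theorem~\ref{thm:rigid} together with Lemma~\ref{lem:standard}.

In (iii), only the formula for $e_n$ needs proof, and we may assume that $\bk$ is algebraically closed. The number $e_n$ counts the generators of degree $n$ in the structure theorem. Each contributes a factor $(1-t^{pn})/(1-t^n)$ to the Hilbert series of $\Sh_F$ divided by that of its subalgebra of $p$th powers. The former series is $(1-t)/(1-2t)$. The dimension of the subalgebra in degree $pn$ is the rank of $V$ (for $q=p$) in that degree. For $h<\infty$, Lemma~\ref{lem:blocks} shows that this rank is the number of compositions of $n$ with all parts at least $p^{h-1}$. So the latter series is $(1-t^p)/(1-t^p-t^{p^h})$. For $h=\infty$ it is $1$.
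\end{proof}

\begin{cor}\label{cor:fields}
Over a field, $\Sh_F\cong\Sh_G$ if and only if $F\cong G$, or the characteristic is positive and $\hgt F=\hgt G=1$. If $2\le\hgt F<\infty$, then $\Aut(\Sh_F)\cong\Aut(F)\times\bk^\times$.
\end{cor}

\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:standard} and Theorem~\ref{thm:main}(i). For necessity, all laws are isomorphic in characteristic zero, so assume $p>0$ and, by symmetry, $\hgt F\ge\hgt G$. If $\hgt F=1$, there is nothing to prove. If $\hgt G=\infty$, then $F\cong\bA\cong G$. Otherwise Theorem~\ref{thm:main}(ii) gives an isomorphism $F\to G$. The same part lists the automorphisms, and the composite of those given by $(\ph,c)$ and $(\tilde\ph,\tilde c)$ is given by $(\ph\circ\tilde\ph,c\tilde c)$.
\end{proof}

\begin{example}
Euler's law
\[
F(s,t)=\frac{s\sqrt{1-t^4}+t\sqrt{1-s^4}}{1+s^2t^2}
\]
is the formal group of the elliptic curve $y^2=1-x^4$. Over $\FF_p$, it has height one if $p\equiv1\pmod4$ and height two if $p\equiv3\pmod 4$. In the first case $\Sh_F\cong\QSym$. In the second case the only Hopf map from $\Sh_F$ to $\QSym$ is the trivial one, and $\Sh_F$ determines $F$ up to isomorphism.
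\end{example}

\begin{remark}\label{rmk:kuhn}
Suppose $2\le\hgt F<\infty$. By \eqref{eq:power}, every primitive element of $\Sh_F$ has $p$th power zero, while $x_{1^D}^p\ne0$ for $D=p^{\hgt F-1}$. In the quasi-shuffle algebra of a commutative algebra, the $p$th power of a word is computed letter by letter, so this cannot happen. Thus $\Sh_F$ is not a quasi-shuffle algebra. Equivalently to the two displayed facts, $V$ is zero on the indecomposables of the dual without being trivial, so the dual is not split in the sense of \cite{kuhn}.
\end{remark}

\section{$F$-shuffle bases over the integers}\label{sec:integers}

For a law $F$ over $\ZZ$ or $\ZZ_p$, let $\hgt_pF$ be the height of its reduction modulo $p$. We use the following part of Honda's classification \cite[\S3]{honda}, with $b_n$ as in Section~\ref{sec:fgl}. If $\hgt_pF=\infty$, then $\log_F\in\ZZ_p[[t]]$. If $\hgt_pF=1$, there is a unique $\lambda_p(F)\in\ZZ_p^\times$ such that
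\begin{equation}\label{eq:honda}
p\log_F(t)-\lambda_p(F)\log_F(t^p)\in p\ZZ_p[[t]].
\end{equation}
Equivalently, $b_{pn}\equiv\lambda_p(F)\,b_n\pmod{pn\ZZ_p}$ for all $n$. In particular, $b_j$ is then a $p$-adic unit whenever $j$ is a power of $p$.

\subsection{Two congruence lemmas}

By \eqref{eq:product}, the map $x_\a\mapsto x_{m\a}$ is a Hopf endomorphism of $\Sh_F$ that multiplies degrees by $m$. Hence if $u$ is a $G$-character of $\Sh_F$, then so is the functional $d_mu$ defined by $(d_mu)(\a)=u(m\a)$.

\begin{lemma}\label{lem:ghost}
Let $\bk=\ZZ$ or $\ZZ_p$, let $u\in\bX_G(\Sh_F)$, and let $m\ge1$. There is a series $\psi\in t\bk[[t]]$ with
\[
\log_G(\psi(t))=\sum_{j\ge1}u(mj)\,b_j\frac{t^j}{j}.
\]
In particular, if $u(mj)$ is the same unit for all $j\geq 1$, then $F\cong G$ over $\bk$.
\end{lemma}

\begin{proof}
Replacing $u$ by $d_mu$, we may assume $m=1$. Work over $\bk\otimes\QQ$. The functional $P=\log_F(Z)$ is a nonsingular infinitesimal character, so $\Psi_P\colon\Sh_F\to\Sh$ is an isomorphism. Hence the infinitesimal character $\log_G(u)$ has the form
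\[
\log_G(u)=\theta\circ\Psi_P=\sum_\a\theta(\a)P_{\a_1}\dotsm P_{\a_{\ell(\a)}}
\]
for an infinitesimal character $\theta$ of $\Sh$. Evaluating at $x_n$ gives $\theta(n)=u(n)$.

Apply the algebra map $\rho$ that sends $Z_1$ to $t$ and the other $Z_n$ to $0$. It sends $P_n$ to $b_nt^n/n$, and these elements commute. The sum of $x_\a$ over all rearrangements of a composition $\b$ is a rational multiple of the shuffle product $\prod_ix_{\b_i}$, so $\theta$ kills it when $\ell(\b)\ge2$. Only the terms with $\ell(\a)=1$ remain, and $\psi=\rho(u)$ has the required property.

If $u(mj)=e$ for all $j$, then $\log_G\circ\,\psi=e\log_F$. So $\psi$ is a homomorphism $F\to G$ with $\psi'(0)=e$.
\end{proof}

\begin{lemma}\label{lem:cong}
Let $\bk=\ZZ_p$ and suppose $\hgt_pF=\hgt_pG=1$. Every $u\in\bX_G(\Sh_F)$ satisfies
\[
\lambda_p(F)\,u(pn)\equiv\lambda_p(G)\,u(n)\pmod{pn\ZZ_p}\qquad(n\ge1).
\]
\end{lemma}

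\begin{proof}
Write $n=mj$, where $j$ is a power of $p$ and $p\nmid m$, and take $\psi$ from Lemma~\ref{lem:ghost}. Since $\psi(t)^p\equiv\psi(t^p)\pmod p$, the $i$th powers of these two series are congruent modulo $pi$. Therefore $\log_G(\psi(t)^p)\equiv\log_G(\psi(t^p))\pmod p$. Substituting $\psi$ into \eqref{eq:honda} for $G$ now gives
\[
p\log_G(\psi(t))-\lambda_p(G)\log_G(\psi(t^p))\in p\ZZ_p[[t]].
\]
The coefficient of $t^{pj}$ yields $u(pn)b_{pj}\equiv\lambda_p(G)u(n)b_j\pmod{pj}$. The claim follows because $b_{pj}\equiv\lambda_p(F)b_j\pmod{pj}$ and $b_j$ is a unit.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:integers}
Let $F$ and $G$ be formal group laws over $\ZZ$.
\begin{enumerate}[(i)]
\item If $2\le\hgt_pF<\infty$ for some prime $p$, then $\Sh_F\cong\Sh_G$ if and only if $F\cong G$ over $\ZZ$.
\item Otherwise, $\Sh_F\cong\Sh_G$ if and only if $\hgt_pF=\hgt_pG$ for every prime $p$, and $\lambda_p(G)=\pm\lambda_p(F)$ for every prime $p$ of height one.
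\end{enumerate}
\end{thm}

\begin{proof}
We first prove necessity. Let $u\in\bX_G(\Sh_F)$ be nonsingular, so that $u(n)=\pm1$ for all $n$. By Corollary~\ref{cor:fields}, $F$ and $G$ have the same height at each prime. At a prime of height one, Lemma~\ref{lem:cong} with $n=p^k$ shows that $\lambda_p(G)\equiv\pm\lambda_p(F)\pmod{p^{k+1}}$ for every $k$. One sign occurs infinitely often, so the condition in (ii) is necessary.

Now suppose $h=\hgt_pF$ satisfies $2\le h<\infty$. By Theorem~\ref{thm:rigid}, we have $u(\a)\equiv\ph_{\ell(\a)}c^{|\a|}\pmod p$ for some $\ph$ and $c$ over $\FF_p$. If $p$ is odd, then $c\equiv u(2)/u(1)=\pm1$. So $u(2j)\equiv u(2)\pmod p$, and hence $u(2j)=u(2)$, for all $j$. Lemma~\ref{lem:ghost} gives $F\cong G$.

If $p=2$, then $c=1$. So for each $j$ we can write $d_ju=u+2w$ with $w$ integral. Any $G$-character $\xi$ satisfies
\[
\xi(a^2)=\sum_ig_{ii}\,\xi^i(a)^2+2\sum_{i<k}g_{ik}\,\xi^i(a)\xi^k(a),
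\]
so $\xi(a^2)$ modulo $4$ depends only on $\xi$ modulo $2$. Hence $w(a^2)$ is even for every $a$. Take $a=x_{1^D}$ with $D=2^{h-1}$. By \eqref{eq:power} we have $a^2\equiv x_{2D}\pmod2$, so $w(2D)$ is even and $u(2Dj)\equiv u(2D)\pmod4$. Both values are $\pm1$, so they are equal. Lemma~\ref{lem:ghost} again gives $F\cong G$. Together with Lemma~\ref{lem:standard}, this proves (i).

It remains to prove sufficiency in (ii). Choose a completely multiplicative function $\chi\colon\ZZ_{>0}\to\{\pm1\}$ with $\lambda_p(G)=\chi(p)\lambda_p(F)$ at every prime of height one. We construct a $G$-character with $u(n)=\chi(n)$ one degree at a time. Suppose $u$ is an integral $G$-character below degree $n$, with $u(j)=\chi(j)$ for $j<n$. The conditions on the component $u_n$ are \eqref{eq:Fchar} in total degree $n$ and $u(n)=\chi(n)$. They form a finite system of linear equations with integer coefficients. By the Smith normal form, it suffices to solve this system over each $\ZZ_p$.

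If $\hgt_pF=\infty$, then $\log_F$ and $\log_G$ are isomorphisms to $\bA$ over $\ZZ_p$. Let $\theta$ be the part of $\log_G(u)$ of degree less than $n$, plus $\chi(n)$ times the degree $n$ component of $\log_F(Z)$. Then $\theta$ is an infinitesimal character, since that condition is homogeneous. So $\log_G^{-1}(\theta)$ is a $G$-character. It agrees with $u$ in degrees less than $n$ and has value $\chi(n)$ at $x_n$, so it solves the system.

If $\hgt_pF=1$, then $\Sh_F$ is polynomial over $\FF_p$ by Theorem~\ref{thm:main}(i). Lifting its generators and applying Nakayama's lemma in each degree shows that it is polynomial over $\ZZ_p$. By Lemma~\ref{lem:poly}, some $G$-character $u'$ over $\ZZ_p$ agrees with $u$ in degrees less than $n$. We claim that $u'(n)\equiv\chi(n)\pmod{n\ZZ_p}$. This is trivial if $p\nmid n$. If $p\mid n$, then Lemma~\ref{lem:cong} gives
\[
\lambda_p(F)\,u'(n)\equiv\lambda_p(G)\,\chi(n/p)=\lambda_p(F)\,\chi(n)\pmod{n\ZZ_p}.
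\]
The functional $\eta_n$ of Lemma~\ref{lem:dynkin} kills products of elements of positive degree and has value $n$ at $x_n$. So adding a suitable $\ZZ_p$-multiple of $\eta_n$ to $u'_n$ solves the system.
\end{proof}

\begin{example}
We have $\lambda_p(\bM)=1$ for all $p$. So $\QSym$ has an $F$-shuffle basis over $\ZZ$ exactly when $\hgt_pF=1$ and $\lambda_p(F)=\pm1$ for every prime $p$. By \cite{honda}, each completely multiplicative $\chi\colon\ZZ_{>0}\to\{\pm1\}$ gives such a law, with $\log_F=\sum\chi(n)t^n/n$ and $\lambda_p(F)=\chi(p)$. These laws are pairwise nonisomorphic, since Lemmas~\ref{lem:standard} and \ref{lem:cong} show that $\lambda_p$ is an isomorphism invariant.

By contrast, an elliptic curve over $\QQ$ has infinitely many supersingular primes \cite{elkies}. So the formal group law $F$ of any integral Weierstrass model falls under case (i), and the Hopf algebra $\Sh_F$ determines it up to isomorphism over $\ZZ$.
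\end{example}

\end{document}
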